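\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{THEOREM}
\newtheorem{lemma}{LEMMA}
\newtheorem{proposition}{PROPOSITION}
\newtheorem{corollary}{COROLLARY}
\newtheorem{remark}{REMARK}
\newenvironment{proof}{\par\noindent{\bf PROOF}\quad}{\hfill$\Box$\par\medskip}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\fm}{{\mathfrak m}}

\begin{document}

\title{Growth of an algebra generated by a nilpotent group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in characteristic zero the Hilbert function of every semiprime
quotient of the group algebra of a finitely generated nilpotent group is
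asymptotic to $\lambda n^d$. This extends Pansu's theorem on the volume of
balls from groups to algebras. In every positive characteristic the assertion
fails, already for a domain generated by a group of class two.
\end{abstract}

\section*{Introduction}

Let $G$ be a finitely generated nilpotent group and $S$ a finite generating set
of $G$; we always assume that $1\in S=S^{-1}$. Let $K$ be a field and $A=KG/I$
a nonzero quotient of the group algebra. The {\it Hilbert function} $H(A,n)$ is
the dimension of the subspace of $A$ spanned by the image of the ball $S^n$.

Its asymptotics is classical in two cases. If $A$ is commutative, then $H(A,n)$
is a polynomial for large $n$, and its leading coefficient defines the
multiplicity of $A$ (see \cite{KL}, also for almost commutative algebras). If
$I=0$, then $H(A,n)=|S^n|$. Bass \cite{Bass} and Guivarc'h \cite{Gu} found the
order of growth $n^d$ of this function, and Pansu \cite{Pansu} proved that
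$|S^n|/n^d$ has a limit. Later the error term was estimated in \cite{St98},
\cite{BLD}, and the theorem was extended to locally compact groups in
\cite{Br}. For general finitely generated algebras the Hilbert function can be
very irregular \cite{BZ}.

Do the theorems of Hilbert and Pansu have a common generalization, that is, does
$A$ have a multiplicity $\lim H(A,n)/n^d$? We know of no earlier treatment of
this question. Here we settle it for semiprime algebras over all fields. The
answer depends on the characteristic.

One cannot hope for a Hilbert polynomial, since even for $I=0$ the generating
series may be transcendental \cite{St96}. On the other hand, a prime algebra $A$
is, up to a finite extension, a crossed product over a commutative ring
\cite{Za}, \cite{Ro}. So it is tempting to apply the commutative theory to each
coset of the center. {\it However, a ball meets a coset of the center in a set
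which need not be close to a convex one.} The monomials with exponents in the
dilates of a non-convex set do not span a graded algebra. Hence neither Hilbert
polynomials nor the theory of Newton--Okounkov bodies \cite{KK} apply to them.
Our results are as follows.

\begin{theorem}\label{t1}
Let $\mathop{\rm char}K=0$. For every finitely generated nilpotent group $G$,
every $S$ and every nonzero semiprime quotient $A$ of $KG$ there are an integer
$d\ge0$ and a real number $\lambda>0$ such that
\[
H(A,n)=\lambda n^d+o(n^d).
\]
\end{theorem}

\begin{theorem}\label{t2}
There are a torsion-free nilpotent group $G$ of class two, a finite generating
set $S$, central elements $z_1,z_2,z_3\in G$ and an integer $d$ with the
following property. For every field $K$ of positive characteristic the algebra
$A=KG/(z_1+z_2+z_3)$ is a domain, and
\[
0<\liminf_{n\to\infty}\frac{H(A,n)}{n^d}
 <\limsup_{n\to\infty}\frac{H(A,n)}{n^d}<\infty .
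\]
\end{theorem}

\noindent
Class two is the least possible in Theorem~\ref{t2}. This theorem also shows
that in positive characteristic finitely generated $KG$-modules need not have a
multiplicity. In characteristic zero we leave the question open for quotients
which are not semiprime and for arbitrary modules.

\medskip
Let us describe the proof of Theorem~\ref{t1}. With the help of \cite{Pansu} and
\cite{Ro} we reduce it in Section~\ref{s4} to a commutative problem. One is
given a subvariety of an algebraic torus and a bounded set $U\subset\RR^r$. The
set is stretched by the factor $t^{w_i}$ along the $i$-th axis, where the
weights $w_i$ come from the lower central series. One has to find how many
monomials with exponents in the stretched set are linearly independent on the
subvariety. The notation and the order of magnitude of this number are given in
Section~\ref{s1}. The required limit statement is Theorem~\ref{t3} in
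Section~\ref{s3}.

Theorem~\ref{t3} is the main step. Suppose first that all weights are equal. A
fixed independent family of monomials stays independent modulo a large prime
$p$. The Frobenius endomorphism turns it into an independent family on a scale
$p$ times larger, and the new family lifts back to characteristic zero. The
ratio of consecutive suitable primes tends to $1$, so all large scales are
reached in this way.

Different weights require different powers of Frobenius, and the resulting map
of the torus does not preserve the subvariety. In Section~\ref{s2} we therefore
move the variables of different weights to different factors of a tensor
product. We show that asymptotically no independence is lost. Here and in
Section~\ref{s3} coefficients of small degree are absorbed into a space of
polynomials of much larger degree, a device familiar from Steinmetz's treatment
of moving targets \cite{Ste}. Dimensions are counted by leading exponents, as in
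\cite{KK}.

In characteristic $p$ only the powers of one prime are available, and they
produce oscillations. This phenomenon is well known for Hilbert--Kunz functions
\cite{Han}, \cite{Mo}. In Section~\ref{s5} we detect it on the central section
of a ball in the cube of the Heisenberg group. The other sections might average
it out. To prevent this we construct in Section~\ref{s6} a generating set for
which almost all of $H(A,n)$ comes from sections close to the central one.

Appendix~1 contains the details of the reduction modulo primes. Appendix~2 gives
a short proof of the special case of Han's theorem \cite{Han} that we need.

\section{Monomials on a subvariety of a torus}\label{s1}

In Sections~\ref{s1}--\ref{s3} the field $K$ is algebraically closed, and
unmarked tensor products are over $K$. Recall that a tensor product of domains
over $K$ is then a domain. Let
\[
R=K[z_1^{\pm1},\ldots,z_r^{\pm1}]/J
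\]
be a domain, and let each variable $z_i$ have a weight
$w_i\in\{1,\ldots,\ell\}$. For $t>0$ and a bounded set $U\subset\RR^r$ put
\[
\delta_t(v_1,\ldots,v_r)=(t^{w_1}v_1,\ldots,t^{w_r}v_r),\qquad
U^\eps=U+[-\eps,\eps]^r .
\]
Denote by $h(U)$ the dimension of the subspace of $R$ spanned by the monomials
$z^v$, $v\in U\cap\ZZ^r$. We write $v=v^{(1)}+\ldots+v^{(\ell)}$, where
$v^{(w)}$ is supported on the coordinates of weight $w$.

Let $R_w\subset R$ be the subalgebra generated by all $z_i^{\pm1}$ with
$w_i\ge w$. Thus $R=R_1\supset\ldots\supset R_{\ell+1}=K$. Let $F_w$ be the
field of fractions of $R_w$, and put
\[
f_w=\mathop{\rm trdeg}\nolimits_KF_w,\qquad
e=f_1+\ldots+f_\ell=\sum_{w}w(f_w-f_{w+1}).
\]
Let $C_w(s)\subset R_w$ be the image of the space of polynomials of degree at
most $s$ in the variables of weight $\ge w$, and $c_w(s)=\dim C_w(s)$. For large
$s$ the function $c_w(s)$ is a polynomial. Hence
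\begin{equation}\label{ratio}
c_w(s')/c_w(s)\to1\quad\mbox{if}\quad s\to\infty,\ s'/s\to1 .
\end{equation}

\begin{lemma}\label{l1}
There is an integer $\kappa$ such that for all $w$ and all integers $b\ge1$ one
can find at most $\kappa b^{f_w-f_{w+1}}$ elements $\omega_k\in F_w$, linearly
independent over $F_{w+1}$, with the following property. Every monomial $z^u$ in
the variables of weight $w$ with all $|u_i|\le b$ belongs to
$\sum_kC_{w+1}(\kappa b)\,\omega_k$.
\end{lemma}

\begin{proof}
Let $z_1,\ldots,z_m$ be the variables of weight $w$. Choose among them a
transcendence basis $y$ of $F_w$ over $F_{w+1}$. Let
$\eta_1=1,\eta_2,\ldots,\eta_\nu$ be a basis of $F_w$ over $F_{w+1}(y)$. In this
basis the multiplications by $z_1,\ldots,z_m$ have matrices $D^{-1}M_i$. Here
$D$ and the entries of the $M_i$ are polynomials in $y$ and in the variables of
weight $>w$, say of degree at most $\kappa_0$. The monomial
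$(z_1\cdots z_m)^bz^u$ is a product of at most $2mb$ variables. So the
coordinates of $D^{2mb}(z_1\cdots z_m)^bz^u$ are polynomials of degree at most
$2mb\kappa_0$. Take for the $\omega_k$ the elements
$y^j\eta_lD^{-2mb}(z_1\cdots z_m)^{-b}$ with $|j|\le2mb\kappa_0$.
\end{proof}

\begin{corollary}\label{c1}
We have $h(\delta_tU)=O(t^e)$ as $t\to\infty$. If $U$ is a neighborhood of $0$,
then $\liminf h(\delta_tU)/t^e>0$.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{l1} successively for $w=1,\ldots,\ell$. Step $w$ removes the
variables of weight $w$ at the cost of a factor $O(t^{w(f_w-f_{w+1})})$, and it
increases the remaining exponents by $O(t^w)$. This gives the upper bound. For
the lower bound count the monomials in the union of the transcendence bases $y$
chosen above.
\end{proof}

\section{Separation of variables of different weights}\label{s2}

Consider the domains
\[
\cR=R_1\otimes R_2\otimes\ldots\otimes R_\ell\ \supset\
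\cK=R_2\otimes R_3\otimes\ldots\otimes R_{\ell+1},
\]
the inclusion being factor by factor, and the elements
\[
\zeta^v=z^{v^{(1)}}\otimes\ldots\otimes z^{v^{(\ell)}}\in\cR,\qquad v\in\ZZ^r.
\]
By the rank of a family over a domain we mean the largest number of its linearly
independent members. Let $\widetilde h(U)$ be the rank over $\cK$ of the family
$\zeta^v$, $v\in U\cap\ZZ^r$. In the rest of this section
$\mathop{\rm char}K=0$, and our aim is to compare $\widetilde h$ with $h$.

We need a supply of auxiliary functions. Let $R'$ be one of the rings $R_w$, and
let $F'$, $f$, $C(s)$, $c(s)$ be the corresponding objects from
Section~\ref{s1}. Choose a transcendence basis $y_1,\ldots,y_f\in R'$ of $F'$,
and let $\partial_1,\ldots,\partial_f$ be the dual derivations. The Taylor
formula defines a ring homomorphism
\[
\tau\colon R'\otimes F'\to F'[[\xi_1,\ldots,\xi_f]],\qquad
\tau(g\otimes g')=g'\sum_j\frac{\partial^jg}{j!}\,\xi^j .
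\]
The constant term of $\tau(g\otimes g')$ is $gg'$. Order the exponents $j$ by
$|j|$ and then lexicographically. The {\it leading exponent} of an element is
the least exponent occurring in its image under $\tau$.

\begin{lemma}\label{l2}
There is an integer $\kappa$ such that for all $s,s'\ge1$ the nonzero elements
of $C(s)\otimes C(s')$ have at least $c(s)c(s')/c(s'+\kappa s)$ different
leading exponents.
\end{lemma}

\begin{proof}
The domain $R'\otimes F'$ is the coordinate ring of a variety $X$ over $F'$. The
multiplication $R'\otimes F'\to F'$ defines a smooth point of $X$, and $\tau$ is
the power series expansion at this point. Hence $\tau$ is injective. By the
B\'ezout inequality a nonzero element of $C(s)\otimes F'$ vanishes there to
order at most $s\deg X$. So every leading exponent satisfies $|j|\le s\deg X$.

Choose $\kappa_0$ and $0\ne D\in C(\kappa_0)$ such that
$D\partial_lz_i\in C(\kappa_0)$ for all $l$ and all variables $z_i$ of $R'$.
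Then $D\partial_lC(s)\subset C(s+\kappa_0)$. The identity
\[
\partial_l(D^{-2k}g)=D^{-2k-2}(D^2\partial_lg-2kgD\partial_lD)
\]
gives by induction $\partial^jC(s)\subset D^{-2|j|}C(s+2\kappa_0|j|)$. Put
$\kappa=1+2\kappa_0\deg X$. For $|j|\le s\deg X$ the coefficient of $\xi^j$ maps
$C(s)\otimes C(s')$ into $D^{-2|j|}C(s'+\kappa s)$. Thus every quotient of the
filtration of $C(s)\otimes C(s')$ by leading exponents has dimension at most
$c(s'+\kappa s)$ over $K$. The sum of these dimensions is $c(s)c(s')$.
\end{proof}

\begin{lemma}\label{l3}
For every bounded $U$ and $\eps>0$ we have
\[
\widetilde h(\delta_tU^\eps)\ge(1-o(1))\,h(\delta_tU),\qquad t\to\infty .
\]
\end{lemma}

\begin{proof}
We separate one weight at a time. For $1\le w\le\ell$ let $h_w(U)$ be the rank
of the family
\[
z^{v^{(1)}}\otimes\ldots\otimes z^{v^{(w-1)}}\otimes
z^{v^{(w)}+\ldots+v^{(\ell)}}\in R_1\otimes\ldots\otimes R_w,
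\qquad v\in U\cap\ZZ^r,
\]
over the subring $R_2\otimes\ldots\otimes R_w\otimes K$. Then $h_1=h$ and
$h_\ell=\widetilde h$. Since $U$ and $\eps$ are arbitrary, it suffices to show
that $h_{w+1}(\delta_tU^\eps)\ge(1-o(1))h_w(\delta_tU)$ for $w<\ell$.

Put $R'=R_{w+1}$ and use the notation preceding Lemma~\ref{l2}. Let $\Omega$ be
the field of fractions of $R_2\otimes\ldots\otimes R_w$. Let $Y$ be the vector
space over $\Omega$ obtained from $R_1\otimes\ldots\otimes R_{w-1}$ by inverting
the nonzero elements of this subring. (For $w=1$ we have $Y=\Omega=K$.) Then
$Y\otimes F_w$ is a module over the domain $R'_\Omega=\Omega\otimes R'$. Set
\[
\phi_v=z^{v^{(1)}}\otimes\ldots\otimes z^{v^{(w)}}\in Y\otimes F_w,\qquad
\psi_v=z^{v^{(w+1)}+\ldots+v^{(\ell)}}\in R'.
\]
In these terms $h_w$ is the rank over $\Omega$ of the products $\phi_v\psi_v$.
Further, $h_{w+1}$ is the rank of the elements
$\phi_v\otimes\psi_v\in(Y\otimes F_w)\otimes R'$ over $R'_\Omega$, which acts on
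the first factor.

Multiply a basis of $Y$ by the elements $\omega_k$ of Lemma~\ref{l1}, taken for
$b=O(t^w)$. We obtain a basis of a free $R'_\Omega$-submodule
$L\subset Y\otimes F_w$. All $\phi_v$ with $v\in\delta_tU$ belong to $L$, and
their coordinates lie in $\Omega\otimes C(a)$, where $a=O(t^w)$.

Choose $E\subset\delta_tU\cap\ZZ^r$ with $|E|=h_w(\delta_tU)$ such that the
$\phi_v\psi_v$, $v\in E$, are independent over $\Omega$. Put
$s=\lceil t^{w+1/3}\rceil$ and $s'=\lceil t^{w+2/3}\rceil$. Let
$W\subset L\otimes R'$ be the $\Omega$-span of the elements
\[
\theta\cdot(\phi_v\otimes\psi_v),\qquad v\in E,\quad\theta\in C(s)\otimes C(s').
\]
We estimate $\dim_\Omega W$ from both sides.

The space $W$ lies in the $R'_\Omega$-module $M$ generated by the spaces
$\phi_v\otimes\psi_vC(s')$, $v\in E$. For large $t$ we have
$s'\le\eps t^{w+1}$, so the rank $\nu$ of $M$ is at most
$h_{w+1}(\delta_tU^\eps)$. The basis of $L$ and a $K$-basis of $R'$ give a basis
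of the free module $L\otimes R'$. Some $\nu$ of the corresponding coordinates
determine every element of $M$. All coordinates of elements of $W$ lie in
$\Omega\otimes C(s+a)$. Therefore
\begin{equation}\label{up}
\dim_\Omega W\le h_{w+1}(\delta_tU^\eps)\,c(s+a).
\end{equation}

Now view $L\otimes R'$ as a direct sum of copies of $\Omega\otimes R'\otimes R'$
and apply $\tau$ in each copy. A nontrivial $\Omega$-linear combination $u$ of
the elements $\phi_v\otimes\psi_v$, $v\in E$, has a nonzero constant term,
namely the same combination of the $\phi_v\psi_v$. Hence for $\theta\ne0$ the
element $\theta u$ has the same leading exponent as $\theta$. By Lemma~\ref{l2}
\begin{equation}\label{down}
\dim_\Omega W\ge|E|\,c(s)c(s')/c(s'+\kappa s).
\end{equation}
Since $a=o(s)$ and $s=o(s')$, the assertion follows from (\ref{up}),
(\ref{down}) and (\ref{ratio}).
\end{proof}

\section{Passing to a larger scale by the Frobenius map}\label{s3}

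For a field $F'\supset K$ of characteristic $p$ we denote by $F'^p$ its subfield
of $p$-th powers. A $K$-subspace is {\it disjoint} from $F'^p$ if its $K$-basis
is linearly independent over $F'^p$.

\begin{lemma}\label{l4}
Let $\mathop{\rm char}K=p>0$, and let $V\subset F_w$ be a $K$-subspace of
dimension $n\ge1$ disjoint from $F_w^p$. Let $\Pi$ be the span of the monomials
in the variables of weight $\ge w$ with exponents in $[0,p)$. Then there are
$g_1,\ldots,g_k\in\Pi$, where $k=\lfloor p^{f_w}/n\rfloor$, such that
$g_1V+\ldots+g_kV$ has dimension $kn$ and is disjoint from $F_w^p$.
\end{lemma}

\begin{proof}
Put $L=F_w^p$ and $q=p^{f_w}=[F_w:L]$. Choose an $L$-basis of $F_w$ inside $\Pi$
and identify $F_w$ with $L^{\oplus q}$. Suppose that $g_1,\ldots,g_j$ are found
and $j<k$. Let $V'$ be the $L$-span of $g_1V+\ldots+g_jV$. We need $g\in\Pi$
which is not of the form $x'/x$ with $x'\in V'$, $0\ne x\in LV$.

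The $q$ coordinates of $x'/x$ are rational functions of the $(j+1)n\le q$
coordinates of $(x,x')$. Their denominator is the norm of $x$, and they are
homogeneous of degree $0$. So they satisfy a nontrivial polynomial equation over
$L$, and this equation holds at every quotient $x'/x$. Since $K$ is infinite,
the equation fails at some point $g\in K^{\oplus q}\subset\Pi$.
\end{proof}

\begin{lemma}\label{l5}
Let $\mathop{\rm char}K=0$ and $0<\eta<1$. Let $E\subset\ZZ^r$ be a finite set
such that the $\zeta^v$, $v\in E$, are independent over $\cK$. Then there are
primes $p_1<p_2<\ldots$ with $p_{i+1}/p_i\to1$ such that for each $p=p_i$
\[
h\bigl(\delta_p(E+[0,2\ell]^r)\bigr)\ge(1-\eta)^\ell p^e|E| .
\]
\end{lemma}

\begin{proof}
Choose successively integers $a$, $s$, $N$ so that the following hold.
\begin{enumerate}\renewcommand{\labelenumi}{(\alph{enumi})}
\item The elements $\zeta^v$, $v\in E$, are independent over $\cK$.
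\item For $1\le w<\ell$ there are $0\ne D_w\in R_w$ and finitely many
$\omega_{w,k}\in R_w$, independent over $R_{w+1}$, such that
$D_wz^{v^{(w)}}\in\sum_kC_{w+1}(a)\,\omega_{w,k}$ for all $v\in E$.
\item $c_w(s)>(1-\eta)\,c_w(s+a)$ for all $w$.
\item Each $R_w$ has a maximal ideal $\fm_w$ with regular local ring such that
$C_w(s+a)\cap\fm_w^N=0$.
\end{enumerate}
Here (a) is the hypothesis, (b) follows from Lemma~\ref{l1} by clearing
denominators, (c) from (\ref{ratio}), and (d) from the Krull intersection
theorem.

Lemma~\ref{l7} in Appendix~1 provides a sequence of primes with
$p_{i+1}/p_i\to1$ and reductions of $R$ modulo these primes. The reductions
preserve (a)--(d) and the numbers $f_w$, $c_w(s)$, $c_w(s+a)$, and they do not
increase $h$. So from now on we may suppose that $K=\overline\FF_p$, that $J$ is
generated by polynomials over $\FF_p$, and that $p$ is large compared with all
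the numbers above.

By (d) the space $C_w(s+a)$ has a basis whose power series at $\fm_w$ have
different leading exponents $j$, all with $|j|<N$. For $p\ge N$ these exponents
are different modulo $p$. The leading exponent extends to a valuation of $F_w$,
and its values on $F_w^p$ are divisible by $p$. Hence $C_w(s+a)$ is disjoint
from $F_w^p$.

For $0\le w<\ell$ apply Lemma~\ref{l4} to $V=C_{w+1}(s+a)$ and put
\[
\cB_w=g_1C_{w+1}(s)+\ldots+g_kC_{w+1}(s)\subset R_{w+1}.
\]
By (c), for large $p$
\begin{equation}\label{dimB}
\dim\cB_w\ge(1-\eta)p^{f_{w+1}} .
\end{equation}
(If $f_{w+1}=0$, then $\cB_w=K$.) The space $C_{w+1}(a)\cB_w$ lies in
$g_1V+\ldots+g_kV$, so it is disjoint from $F_{w+1}^p$. Let $V_0=K$, and for
$w\ge1$ let $V_w$ be the span of the $z^{v^{(w)}}$, $v\in E$. By (b) the space
$V_w\cB_w$ is disjoint from $F_{w+1}^p$ as well.

Since $J$ is defined over $\FF_p$, the substitution $z_i\mapsto z_i^p$ defines
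an injective $K$-algebra endomorphism $\varphi$ of $R$, and
$\varphi(R_{w+1})\subset F_{w+1}^p$. Therefore the linear map
\[
V_w\cB_w\otimes R_{w+1}\to R_w,\qquad x\otimes y\mapsto x\varphi(y),
\]
is injective for $0\le w<\ell$ (we put $R_0=R$). Composing these maps for
$w=\ell-1,\ldots,0$ we get an injective map
\begin{gather*}
\cB_0\otimes V_1\cB_1\otimes\ldots\otimes V_{\ell-1}\cB_{\ell-1}\otimes V_\ell
\to R,\\
x_0\otimes\ldots\otimes x_\ell\mapsto x_0\,\varphi(x_1)\cdots\varphi^\ell(x_\ell).
\end{gather*}
Its source contains the subspace
\[
\cB_0\otimes\sum_{v\in E}\zeta^v\,(\cB_1\otimes\ldots\otimes\cB_{\ell-1}\otimes K).
\]
The tensor product in parentheses lies in $\cK$, so by (a) the sum is direct. By
(\ref{dimB}) the subspace has dimension at least $(1-\eta)^\ell p^e|E|$.

The elements of $\cB_w$ involve only variables of weight $>w$, with exponents in
$[0,p+s]$. Hence the image of our subspace lies in the span of the monomials
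$z^{\delta_pv+u}$ with $v\in E$ and
\[
0\le u_i\le\sum_{0\le w<w_i}p^w(p+s)\le2\ell p^{w_i}.
\]
All these exponents belong to $\delta_p(E+[0,2\ell]^r)$.
\end{proof}

\begin{theorem}\label{t3}
Let $\mathop{\rm char}K=0$. For every bounded $U\subset\RR^r$ and every $\eps>0$
\[
\limsup_{t\to\infty}\frac{h(\delta_tU)}{t^e}\le
\liminf_{t\to\infty}\frac{h(\delta_tU^\eps)}{t^e}.
\]
\end{theorem}

\begin{proof}
Fix $t_0\ge\max\{1,6\ell/\eps\}$. Choose
$E\subset\delta_{t_0}U^{\eps/3}\cap\ZZ^r$ of cardinality
$\widetilde h(\delta_{t_0}U^{\eps/3})$ with the $\zeta^v$, $v\in E$, independent
over $\cK$. Then $E+[0,2\ell]^r\subset\delta_{t_0}U^{2\eps/3}$. As $t\to\infty$
we can choose a prime $p=p(t)$ from Lemma~\ref{l5} so that $pt_0/t\to1$. Since
$U$ is bounded, $\delta_{pt_0}U^{2\eps/3}\subset\delta_tU^\eps$ for large $t$.
Hence
\[
\liminf_{t\to\infty}\frac{h(\delta_tU^\eps)}{t^e}\ge
(1-\eta)^\ell\,\frac{\widetilde h(\delta_{t_0}U^{\eps/3})}{t_0^e}.
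\]
Let $\eta\to0$, take the upper limit as $t_0\to\infty$, and apply
Lemma~\ref{l3}.
\end{proof}

\section{Proof of Theorem~\ref{t1}}\label{s4}

We first reduce to a prime algebra over an algebraically closed field. Extension
of $K$ to its algebraic closure does not change the Hilbert function. The
extended algebra is Noetherian \cite{Hall}. It is also semiprime: its nilpotent
radical is Galois invariant and so comes from a nilpotent ideal of $A$. Thus we
may assume that $K$ is algebraically closed.

Let $P_1,\ldots,P_k$ be the minimal primes of $A$ and $A_i=A/P_i$. The image of
$\bigcap_{j\ne i}P_j$ in $A_i$ is a nonzero ideal. By Goldie's theorem we can
choose $a_i\in\bigcap_{j\ne i}P_j$ whose image in $A_i$ is regular. Let all
$a_i$ lie in the span of $S^b$. From the inclusions
$\bigoplus Aa_i\subset A\subset\bigoplus A_i$ we get
\[
\sum_iH(A_i,n-b)\le H(A,n)\le\sum_iH(A_i,n).
\]
So we may assume that $A=KG/P$ is prime. Replacing $G$ and $S$ by their images,
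we may also assume that $G$ embeds in $A$.

Let $\Delta\subset G$ consist of the elements with finitely many conjugates. We
use the theorem of Zalesskii \cite{Za} in the form given by Roseblade
\cite[Theorem~C1]{Ro}: {\it if $G$ is a finitely generated nilpotent group and
$P$ is a prime ideal of $KG$ containing no $g-1$ with $1\ne g\in G$, then
$P=(P\cap K\Delta)KG$.} Thus
\begin{equation}\label{cross}
A=\bigoplus_{g\Delta\in G/\Delta}gB,
\end{equation}
where $B$ is the image of $K\Delta$.

The torsion subgroup $T$ of $G$ is finite, and $\Delta/T$ is the center of
$G/T$. Only finitely many automorphisms of $G$ are trivial modulo $T$. Hence
$\Delta$ has a subgroup $Z\cong\ZZ^r$ of finite index which is central in $G$.
Let $R$ be the image of $KZ$ in $A$. Since $A$ is prime, $R$ is a domain and $B$
is a finitely generated torsion-free $R$-module, say of rank $\nu\ge1$.

Let $\fg$ be the Lie algebra of the real Malcev completion of $G/T$. Let
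$\fg=\fg_1\supset\ldots\supset\fg_{\ell+1}=0$ be its lower central series and
$\fz$ its center. The logarithm $\log\colon G\to\fg$ embeds $Z$ as a lattice in
$\fz$, and the subspaces $\fz\cap\fg_w$ are rational. Choose a basis
$z_1,\ldots,z_r$ of $Z$ and weights $w_i$ so that the $\log z_i$ with $w_i\ge w$
span $\fz\cap\fg_w$. This identifies $\fz$ with $\RR^r$ and puts $R$ in the
setting of Section~\ref{s1}.

Complete the $\log z_i$ to a basis of $\fg$ adapted to the lower central series.
Every basis vector then has a weight, and $\delta_t$ extends to $\fg$. Let
$\fg'$ be the span of the added vectors and $d'$ the sum of their weights. We
shall prove the theorem with
\[
d=d'+e .
\]

The metric form of Pansu's theorem (\cite{Pansu}, see also \cite{Br}) reads:
{\it there is a continuous function $\rho\ge0$ on $\fg$, vanishing only at $0$,
such that $\rho(\delta_tx)=t\rho(x)$ and $|g|/\rho(\log g)\to1$ as $g\to\infty$
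in $G$.} Here $|g|$ is the word length with respect to $S$. (The finite group
$T$ changes it only by a bounded amount.)

Choose a representative $g$ of each coset of $\Delta$ so that
$\log g\in x_g+[0,1]^r$ with $x_g\in\fg'$. Let $\Sigma$ be a transversal of $Z$
in $\Delta$. The elements of the coset are $g\sigma z^v$, where
$\sigma\in\Sigma$, $v\in\ZZ^r$, and $\log(g\sigma z^v)=x_g+v+O(1)$. The function
$\rho$ is homogeneous, and it is uniformly continuous on compact sets. Hence
\begin{equation}\label{length}
|g\sigma z^v|/\rho(x_g+v)\to1\quad\mbox{as}\quad x_g+v\to\infty .
\end{equation}

The set $\Sigma$ contains $\nu$ elements independent over $R$, and $B$ embeds in
$R^\nu$. So there is a constant $b$ such that for every finite $E\subset\ZZ^r$
the span of the $\sigma z^v$, $\sigma\in\Sigma$, $v\in E$, has dimension between
$\nu h(E)$ and $\nu h(E+[-b,b]^r)$. Put
\[
\Gamma(t)=\sum_{g\Delta\in G/\Delta}h\bigl(\{v\in\RR^r:\rho(x_g+v)\le t\}\bigr).
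\]
By (\ref{cross}) and (\ref{length}), for every $\eta>0$ and all large $n$
\[
\nu\,\Gamma((1-\eta)n)\le H(A,n)\le\nu\,\Gamma((1+\eta)n).
\]
It remains to show that $\Gamma(t)/t^d$ has a finite positive limit.

For a cube $Q\subset\fg'$ let $n_Q(t)$ be the number of cosets with
$x_g\in\delta_tQ$. The $x_g$ are the logarithms of the elements of a lattice in
the simply connected group with Lie algebra $\fg/\fz\cong\fg'$. Normalize the
Lebesgue measure on $\fg'$ so that this lattice has covolume one. By the
Campbell--Hausdorff formula, right multiplication by an element of a bounded
fundamental domain moves $\delta_{1/t}x$ by $O(1/t)$, as long as $\delta_{1/t}x$
is bounded. Therefore
\begin{equation}\label{count}
n_Q(t)=(\mathop{\rm vol}Q+o(1))\,t^{d'} .
\end{equation}

Fix $\eta>0$. Choose $\eps>0$ so that $\rho\le1+\eta$ within distance $\eps$, in
the maximum norm, from the compact set $\{\rho\le1\}$. Divide $\fg'$ into
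half-open cubes $Q$ with side $\eps$ and put
\[
U_Q=\{v\in\RR^r:\ \rho(x+v)\le1\mbox{ for some }x\in Q\}.
\]
These sets are bounded, and only finitely many of them are nonempty. We have
$\rho\le1+\eta$ on $Q+U_Q^\eps$. Hence
\[
\Gamma(t)\le\sum_Qn_Q(t)\,h(\delta_tU_Q),\qquad
\Gamma((1+\eta)t)\ge\sum_Qn_Q(t)\,h(\delta_tU_Q^\eps).
\]
By (\ref{count}) and Corollary~\ref{c1} the upper limit of $\Gamma(t)/t^d$ is
finite and the lower limit is positive. By (\ref{count}) and Theorem~\ref{t3}
\[
\limsup_{t\to\infty}\Gamma(t)/t^d\le(1+\eta)^d\liminf_{t\to\infty}\Gamma(t)/t^d .
\]
Letting $\eta\to0$ we obtain Theorem~\ref{t1}.

\section{The case of positive characteristic}\label{s5}

Now let $K$ be any field of characteristic $p>0$. The graded ring
\[
\cP=K[z_1,z_2,z_3]/(z_1+z_2+z_3)
\]
is a polynomial ring in two variables, and $z_1,z_2,z_3$ are pairwise
non-proportional linear forms. Put $R=\cP[(z_1z_2z_3)^{-1}]$. For an integer
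$N\ge1$ let
\[
U_N=\bigl\{v\in\ZZ^3:\ \sqrt{|v_1|}+\sqrt{|v_2|}+\sqrt{|v_3|}\le\sqrt N\bigr\}.
\]
Let $W_N\subset R$ be the span of the $z^v$, $v\in U_N$, and $h_N=\dim W_N$. The
space $W_N$ contains the $z_1^iz_2^j$ with $0\le i,j\le N/4$. It has $2N+1$
homogeneous components, each of dimension at most $4N+1$. So
\begin{equation}\label{crude}
N^2/16\le h_N\le15N^2 .
\end{equation}

\begin{lemma}\label{l6}
Let $E\subset\ZZ^3$ be a finite nonempty set of vectors with sum of coordinates
$m$. Suppose that $E$ is connected by steps which add $1$ to one coordinate and
subtract $1$ from another. Put $u_i=\min_{v\in E}v_i$. Then the $z^v$, $v\in E$,
span $z^u\cP_{m-u_1-u_2-u_3}$.
\end{lemma}

\begin{proof}
Add the points of $E$ one at a time, each adjacent to an earlier one. If $u$
does not change, the new monomial lies in the space already obtained. Otherwise
one coordinate $u_i$ drops by $1$. Then the claimed space grows by one
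dimension, and the new monomial is not in the old space because of its order
along $z_i=0$.
\end{proof}

\begin{proposition}\label{p1}
There are numbers $0<\lambda_1<\lambda_2$, independent of $K$ and $p$, which are
both limit points of the sequence $h_N/N^2$.
\end{proposition}

\begin{proof}
We compute the components of $W_N$ of degrees $\pm m$ for $0\le m\le N$. Put
$\mu=m/N$ and $\beta=(1-\mu)/2$. For $\mu>1/2$ define $\alpha\in(1/2,1]$ by
$\alpha^2+(1-\alpha)^2=\mu$; then $\beta=\alpha(1-\alpha)$. Let
$a=\lceil N\alpha^2\rceil$ and $b=\lfloor N\beta^2\rfloor$. The set
\[
Y=\bigl\{y\in\ZZ:\ \sqrt{|y|}+\sqrt{|m-y|}\le\sqrt N\bigr\}
\]
consists of the integers of $[-b,m+b]$ if $\mu\le1/2$, and of the integers of
$[-b,m-a]\cup[a,m+b]$ if $\mu>1/2$. Let $E$ be the set of $v\in U_N$ with sum of
coordinates $m$. Every coordinate of every $v\in E$ lies in $Y$. Moreover, $E$
contains all permutations of $(y,m-y,0)$, $y\in Y$.

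Let $\mu\le1/2$. The last vectors form a connected set on which every coordinate
takes the values $-b$ and $m+b$. By Lemma~\ref{l6} the components of degrees $m$
and $-m$ have dimensions
\begin{equation}\label{low}
m+3b+1\quad\mbox{and}\quad 2m+3b+1 .
\end{equation}

Let $\mu>1/2$. Each $v\in E$ has exactly one coordinate $\ge a$. Indeed, two
such coordinates would give $\sum\sqrt{|v_i|}\ge2\alpha\sqrt N>\sqrt N$. If
there were none, then all $v_i\le N(1-\alpha)^2$, whence
$m\le(1-\alpha)\sqrt N\sum\sqrt{|v_i|}<N/2$. The vectors with $v_1\ge a$ lie
between $(a,-b,-b)$ and $(m+b,m-a,m-a)$. All six bounds are attained on the
connected set formed by $(y,m-y,0)$ and $(y,0,m-y)$, $a\le y\le m+b$. Put
\[
k=a+b,\qquad M=m+3b,\qquad M'=2m+3b .
\]
Since $1\le a\le m$, we have $1\le k\le M$ and $2k\le M'$. By Lemma~\ref{l6}, up
to monomial factors, the components of degrees $m$ and $-m$ are the following
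components of ideals of $\cP$:
\[
(z_1^k,z_2^k,z_3^k)_M\quad\mbox{and}\quad
\bigl((z_2z_3)^k,(z_1z_3)^k,(z_1z_2)^k\bigr)_{M'} .
\]
The syzygies of the second ideal are the triples $(z_i^kg_i)$ with
$g_1+g_2+g_3=0$. So the second space has dimension
\begin{equation}\label{neg}
3(M'-2k+1)-2(M'-3k+1)_+,
\end{equation}
where $x_+=\max\{x,0\}$.

The numbers (\ref{low}) and (\ref{neg}) do not depend on $K$. Each has the form
$N\psi(\mu)+O(1)$ with a bounded continuous function $\psi$. Hence together they
contribute $(\lambda_0+o(1))N^2$ to $h_N$, where $\lambda_0$ is an absolute
constant.

It remains to consider the first ideal. We have $k=N\bar k+O(1)$ and
$M=N\bar M+O(1)$, where
\[
\bar k=\alpha^2+\beta^2,\qquad \bar M=\mu+3\beta^2,\qquad
3\bar k-\bar M=\alpha^2+2\alpha-1 .
\]
All three functions increase with $\mu$, and $11/16\le\bar M\le1$. Fix
$\theta\in[2/3,\,0.68]$. Let $q$ run over the powers of $p$ and put
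$N=\lfloor q/\theta\rfloor$. For large $q$ we have $q\le M<2q$ whenever
$\mu>1/2$. By Lemma~\ref{l8} in Appendix~2, along this sequence
$h_N/N^2\to\lambda_0+\Psi(\theta)$, where
\[
\Psi(\theta)=\int_{1/2}^1\min\bigl\{\bar M,\ 3(\bar M-\bar k),\
2(\bar M-\theta)+3(\theta-\bar k)_+\bigr\}\,d\mu .
\]
For fixed $\mu$ the integrand is a continuous piecewise linear function of
$\theta\in[2/3,\,0.68]$. We estimate its slope.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item If $\alpha\le0.8$, then $\bar k\le0.6656<\theta$. The third term equals
$2\bar M-3\bar k+\theta$, so the slope is nonnegative.
\item If $0.64\le\alpha\le0.8$, then in addition
$3\bar k-\bar M\ge0.6896>\theta$ and $\bar M>\theta$. So the third term is the
least, and the slope is $1$.
\item If $0.8\le\alpha\le0.84$, the slope is at least $-2$.
\item If $\alpha\ge0.84$, then $3\bar k-\bar M\ge1.3856>2\theta$. The third term
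exceeds the second, so the slope is $0$.
\end{enumerate}
The values of $\mu$ at $\alpha=0.64$, $0.8$, $0.84$ are $0.5392$, $0.68$,
$0.7312$. Therefore
\[
\Psi(0.68)-\Psi(2/3)\ge(0.1408-2\cdot0.0512)/75>0 .
\]
Take $\lambda_1=\lambda_0+\Psi(2/3)$ and $\lambda_2=\lambda_0+\Psi(0.68)$. They
are positive by (\ref{crude}).
\end{proof}

\section{Proof of Theorem~\ref{t2}}\label{s6}

Let $G_0$ be the direct product of three discrete Heisenberg groups with
standard generators $x_i,y_i$ and central elements $z_i=[x_i,y_i]$, $1\le i\le3$.
Let $S_0=\{1,x_i^{\pm1},y_i^{\pm1}\}$, and let
$\chi=(\chi_1,\ldots,\chi_6)\colon G_0\to\ZZ^6$ be the abelianization map. The
algebra $A_0=KG_0/(z_1+z_2+z_3)$ is graded by $\ZZ^6$. Its components have the
form $gR$, where $g\in G_0$ and $R$ is the ring from Section~\ref{s5}. Since $R$
is a domain and $\ZZ^6$ can be ordered, $A_0$ is a domain.

A word representing $z_i^k$ is a closed lattice path in the plane with signed
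area $k$. A closed path with $2a$ horizontal and $2b$ vertical steps has area at
most $ab$ in absolute value. Every integer between $0$ and $j^2$ is the area of
a Young diagram with perimeter at most $4j$. Hence the word length in $G_0$
satisfies
\begin{equation}\label{heis}
4\sum_i\sqrt{|v_i|}\le|z^v|\le4\sum_i\sqrt{|v_i|}+12 .
\end{equation}

For $u\in\ZZ^6$ and real $n\ge0$ let $\phi(u,n)$ be the dimension of the
subspace of $A_0$ spanned by the $g\in G_0$ with $|g|\le n$ and $\chi(g)=u$. Put
$\phi(n)=\phi(0,n)$; this function is nondecreasing. By (\ref{heis}),
(\ref{crude}) and Proposition~\ref{p1}
\begin{equation}\label{phi}
0<\liminf_{n\to\infty}\frac{\phi(n)}{n^4}\le\frac{\lambda_1}{256},\qquad
\frac{\lambda_2}{256}\le\limsup_{n\to\infty}\frac{\phi(n)}{n^4}\le\frac{15}{256}.
\end{equation}
Write $\|u\|=\sum|u_j|$. Clearly $\phi(u,n)=0$ for $\|u\|>n$. There is an
element of length $\|u\|$ with image $u$. Multiplying by it and by its inverse
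we get
\begin{equation}\label{shift}
\phi(n-\|u\|)\le\phi(u,n)\le\phi(n+\|u\|),\qquad\|u\|\le n .
\end{equation}

We now enlarge the group so as to give a large weight to small $\|u\|$. Let
$\Theta=\{(0,0),(1,0),(0,1)\}\subset\ZZ^2$. For integers $a,b\ge0$ let $P(a,b)$
be the sumset of $a$ copies of $\Theta$ and $b$ copies of $-\Theta$. Then
\[
P(a,b)+P(a',b')=P(a+a',b+b'),\qquad -P(a,b)=P(b,a).
\]
Explicitly, $P(a,b)$ consists of the pairs $(i,j)$ such that $i$, $j$ and $i+j$
lie in $[-b,a]$. So $|P(a,b)|=(a+b+1)^2-\binom{a+1}2-\binom{b+1}2$, and in
particular
\[
|P(n+k,n-k)|=3n^2+3n+1-k^2,\qquad|k|\le n .
\]
For an integer $m\ge1$, to be chosen below, put
\[
G=G_0\times(\ZZ^2)^{6m},\qquad
S=\bigcup_{s\in S_0}\{s\}\times\prod_{j=1}^6
P\bigl(1+\chi_j(s),1-\chi_j(s)\bigr)^{\times m},
\]
where $\times m$ denotes the Cartesian power. The set $S$ is symmetric, contains
$1$ and generates $G$. For a product $g=s_1\cdots s_n$ the sum of the sets
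attached to $s_1,\ldots,s_n$ depends only on $n$ and $\chi(g)$. Thus
\[
S^n=\bigcup_{g\in S_0^n}\{g\}\times\prod_{j=1}^6
P\bigl(n+\chi_j(g),n-\chi_j(g)\bigr)^{\times m}.
\]
The algebra $A=KG/(z_1+z_2+z_3)$ is a Laurent polynomial ring over $A_0$, hence
a domain, and
\begin{equation}\label{sum}
H(A,n)=\sum_{\|u\|\le n}\phi(u,n)\prod_{j=1}^6(3n^2+3n+1-u_j^2)^m .
\end{equation}

Fix $\eps>0$ such that $(1+\eps)^4\lambda_1+256\eps<(1-\eps)^5\lambda_2$. Let
\[
I_m=\int_{\|\xi\|\le1}\prod_{j=1}^6(3-\xi_j^2)^m\,d\xi .
\]
The function $\prod(3-\xi_j^2)$ attains its maximum on this region only at
$\xi=0$. So we can choose $m$ such that the region $\|\xi\|\le\eps$ contributes
at least $(1-\eps)I_m$ to the integral. Note that $\eps$ and $m$ do not depend
on $K$.

Put $d=12m+10$. Split the sum (\ref{sum}) according to whether
$\|u\|\le\eps n$, apply (\ref{shift}), and compare the sums of the weights with
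the integrals. This gives
\[
(1-\eps)\frac{\phi((1-\eps)n)}{n^4}-o(1)\le\frac{H(A,n)}{I_mn^d}\le
\frac{\phi((1+\eps)n)}{n^4}+\eps\,\frac{\phi(2n)}{n^4}+o(1).
\]
By (\ref{phi}) the middle term has a positive lower limit and a finite upper
limit. Moreover, (\ref{phi}) and the monotonicity of $\phi$ give
\[
\liminf_{n\to\infty}\frac{H(A,n)}{I_mn^d}\le\frac{(1+\eps)^4\lambda_1}{256}+\eps
<\frac{(1-\eps)^5\lambda_2}{256}\le\limsup_{n\to\infty}\frac{H(A,n)}{I_mn^d}.
\]
This establishes Theorem~\ref{t2}.

\begin{remark}
Passing to the $k$-th Cartesian powers of $G$ and $S$ and to the $k$-th tensor
power of $A$ raises the Hilbert function to the $k$-th power. So the ratio of
the upper and the lower limit can be made arbitrarily large.
\end{remark}

\section*{Appendix 1: Reduction of a subvariety of a torus modulo primes}

\begin{lemma}\label{l7}
Let $K$ be algebraically closed of characteristic zero, and let $R$ satisfy
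conditions (a)--(d) from the proof of Lemma~\ref{l5}. Then there are primes
$p_1<p_2<\ldots$ with $p_{i+1}/p_i\to1$, and for each $p=p_i$ a domain
$\bar R=\overline\FF_p[z_1^{\pm1},\ldots,z_r^{\pm1}]/\bar J$, with the following
properties. The ideal $\bar J$ is generated by polynomials over $\FF_p$. The
ring $\bar R$ satisfies (a)--(d) with the same $E,a,s,N$, and it has the same
numbers $f_w$, $c_w(s)$, $c_w(s+a)$ as $R$. Monomials which are linearly
independent in $\bar R$ are linearly independent in $R$.
\end{lemma}

\begin{proof}
Choose monomial bases of all the spaces $C_w(s)$ and $C_w(s+a)$. Let
$\Lambda\subset K$ be a finitely generated subring over which the following are
defined: generators of the ideals of relations of all $R_w$; the elements $D_w$,
$\omega_{w,k}$ and the identities in (b); the points $\fm_w$ of the tori; the
expressions of the monomials spanning $C_w(s)$ and $C_w(s+a)$ in the chosen
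bases. Let $R_{w,\Lambda}\subset R_w$ be the $\Lambda$-algebra generated by the
$z_i^{\pm1}$, $w_i\ge w$. Then $K\otimes_\Lambda R_{w,\Lambda}=R_w$. Form
$\cR_\Lambda$ and $\cK_\Lambda$ by tensor products over $\Lambda$.

We use generic freeness in the form of \cite[Lemma~8.1]{HR}: {\it let $B$ be a
finitely generated $\Lambda$-algebra, $B'$ a finitely generated $B$-algebra and
$M\subset B'$ a finitely generated $B$-submodule; then $B'/M$ becomes free after
inverting one nonzero element of $\Lambda$.} Consider the maps
\begin{gather*}
R_{w+1,\Lambda}\to R_{w,\Lambda},\qquad
\bigoplus_{v\in E}\cK_\Lambda\to\cR_\Lambda,\qquad
\bigoplus_kR_{w+1,\Lambda}\to R_{w,\Lambda},\\
\Lambda\to R_{w,\Lambda},\qquad
\Lambda^{c_w(s)}\to R_{w,\Lambda},\qquad
\Lambda^{c_w(s+a)}\to R_{w,\Lambda}/\fm_w^N .
\end{gather*}
They are given by the inclusion, the $\zeta^v$, the $\omega_{w,k}$, the element
$D_w$ and the two bases respectively. After inverting an element of $\Lambda$
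their sources, targets and cokernels are free over $\Lambda$. The maps are
injective after tensoring with $K$. Hence they are injective, and they remain so
after every base change.

Invert one more element. Then all geometric fibers of $R_{w,\Lambda}$ are
domains of dimension $f_w$, by the constructibility of these properties
\cite[\S9]{EGA}, and they are smooth at $\fm_w$. So for every homomorphism
$\Lambda\to\FF_p$ the ring $\bar R=\overline\FF_p\otimes_\Lambda R_{1,\Lambda}$
has the required properties. The last of them holds because $R_{1,\Lambda}$ is
free, and a minor with a nonzero reduction is nonzero.

A maximal ideal of ${\mathbb Q}\otimes_\ZZ\Lambda$ gives a homomorphism from
$\Lambda$ to a number field. All but finitely many prime ideals of degree one of
this field then give homomorphisms $\Lambda\to\FF_p$. By the prime ideal theorem
\cite{La} the number of prime ideals of norm at most $x$ is asymptotic to
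$x/\log x$. Only $O(\sqrt x)$ of them have degree greater than one. Hence for
every $\eps>0$ and all large $x$ the interval $[x,(1+\eps)x]$ contains a
suitable prime.
\end{proof}

\section*{Appendix 2: Hilbert function of the ideal generated by powers of three
linear forms}

Han \cite{Han} determined the degrees of the syzygies of arbitrary powers of
$z_1,z_2,z_3$ in the ring $\cP$ from Section~\ref{s5}; see also \cite{Mo}. The
case used above has a direct proof.

\begin{lemma}\label{l8}
Let $q$ be a power of $p=\mathop{\rm char}K>0$. If $q\le M<2q$ and
$1\le k\le M$, then
\[
\dim(z_1^k,z_2^k,z_3^k)_M=
\min\bigl\{M+1,\ 3(M-k+1),\ 2(M-q+1)+3(q-k)_+\bigr\}.
\]
\end{lemma}

\begin{proof}
The ideal has finite colength in a polynomial ring in two variables. So its
module of syzygies is free, with generators of degrees $d_1\le d_2$ such that
$d_1+d_2=3k$. The dimension in question equals
\begin{multline*}
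3(M-k+1)-(M-d_1+1)_+-(M-d_2+1)_+\\
=\min\{M+1,\ 3(M-k+1),\ 2M+2-d_2\}.
\end{multline*}
Put $\sigma=\max\{q,3k-2q\}$. The third term in the statement of the lemma is
$2M+2-(3k-\sigma)$.

The relation $z_1^q+z_2^q+z_3^q=0$ gives a syzygy of degree $\sigma$ whose
entries have no common factor. For $k\le q$ it is
$(z_1^{q-k},z_2^{q-k},z_3^{q-k})$, and for $k\ge q$ it is
$((z_2z_3)^{k-q},(z_1z_3)^{k-q},(z_1z_2)^{k-q})$. If $\sigma<d_2$, this syzygy
is a multiple of the first generator, necessarily a constant one. Then
$d_1=\sigma$ and $d_2=3k-\sigma$, as required.

If $\sigma\ge d_2$, then also $\sigma\ge3k-\sigma$. So the third terms of both
minima are at least $2M+2-\sigma$. From $q\le M<2q$ it follows that
$2M+2-\sigma\ge\min\{M+1,3(M-k+1)\}$. Hence the two minima coincide in this case
too.
\end{proof}

\end{document}
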